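\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bM}{\boldsymbol{\mathcal{M}}}
\newcommand{\bX}{\boldsymbol{\mathcal{X}}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\dSpec}{\mathbf{Spec}\,}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\NCQuot}{ncQuot}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
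\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The d-critical structure on the Quot scheme of points]{The d-critical structure on the Quot scheme of points of $\BA^3$ via a Hochschild $2$-cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ricolfi and Savvas proved that the d-critical structure which $\Quot_{\BA^3}(\OO^{\oplus r},n)$ inherits from derived symplectic geometry is the one defined by the potential $\Tr X[Y,Z]$. We give a short proof, which needs no global or formal model of the derived moduli stack of sheaves. The volume form of $\BA^3$ has a primitive, represented by a Hochschild $2$-cycle with two terms. We show that the d-critical structure is determined by the value of this cycle on the classical universal family, and a matrix computation then returns the potential.
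\end{abstract}

\maketitle
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Overview}\label{sec:overview}
A \emph{d-critical structure} on a scheme or Artin stack $\CX$, in the sense of Joyce \cite{Joyce}, is a section of a canonical sheaf $\CS^0_{\CX}$ which records how $\CX$ is locally written as a critical locus. The stack $\CM_n$ of $0$-dimensional sheaves of length $n$ on $\BA^3$ and the Quot scheme $\mathrm Q_{r,n}=\Quot_{\BA^3}(\OO^{\oplus r},n)$ acquire such a structure in two ways.

\begin{enumerate}
\item \emph{From matrices.} The critical locus $U_n$ of
\[
f_n\colon \Mat_n(\BC)^3\to\BA^1,\qquad (X,Y,Z)\mapsto \Tr X[Y,Z],
\]
is the scheme of commuting triples. Letting the coordinates $x,y,z$ of $\BA^3$ act on $\BC^n$ by $X,Y,Z$ gives an isomorphism $\iota_n\colon [U_n/\GL_n]\to\CM_n$.

Let $N\subset \Mat_n(\BC)^3\times(\BC^n)^r$ be the open set where the vectors $v_1,\dots,v_r$ generate $\BC^n$ under $X,Y,Z$. It is a principal $\GL_n$-bundle over a smooth variety $\NCQuot^n_r$, on which $f_n$ induces a function $f_{r,n}$. The vectors define a surjection from $\OO^{\oplus r}$ onto the sheaf attached to a commuting triple, and this gives an isomorphism $\iota_{r,n}\colon\crit(f_{r,n})\to\mathrm Q_{r,n}$ \cite[Theorem 2.6]{BR}. One obtains d-critical structures
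\[
s_n^{\crit}=f_n+(\dd f_n)^2,\qquad s_{r,n}^{\crit}=f_{r,n}+(\dd f_{r,n})^2
\]
on $[U_n/\GL_n]$ and on $\crit(f_{r,n})$.

\item \emph{From derived geometry.} The derived enhancement $\bM_n$ of $\CM_n$ has a $-1$-shifted symplectic form $\omega_n$ in the sense of \cite{PTVV}, due to Brav--Dyckerhoff \cite{BD}. Its truncation \cite{BBBJ} is a d-critical structure $s_n^{\der}$ on $\CM_n$. One sets $s_{r,n}^{\der}=q_{r,n}^\ast s_n^{\der}$, where $q_{r,n}\colon\mathrm Q_{r,n}\to\CM_n$ is the smooth morphism which forgets the surjection.
\end{enumerate}

\subsection{Motivation}
Ricolfi--Savvas \cite{RS} showed that the two constructions agree. They compare them near each polystable sheaf, using Luna slices, formality of Ext algebras and a formal Darboux argument, and then pass from formal to Zariski neighbourhoods. Katz--Shi \cite{KS} take a global route: they build a dg model of $\bM_n$, verify it by comparing tangent complexes, and extract the potential from the symplectic form. Bozec--Calaque--Scherotzke \cite{BCS} prove a general comparison of shifted symplectic stacks for deformed Calabi--Yau completions, which reaches $\BA^3$ through Ginzburg's dg resolution of $\BC[x,y,z]$.

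Each of these approaches has to determine the derived structure of $\bM_n$, and the last two describe $\omega_n$ itself. A d-critical structure is a coarser object, namely a function modulo the square of an ideal. Our purpose is to show that it can be computed without knowing the derived structure.

\subsection{Main result}
We give a new proof of the main theorem of \cite{RS}.

\begin{thm}[Ricolfi--Savvas]\label{thm:main}
For all $r\geq 1$ and $n\geq 0$ one has
\[
\iota_{r,n}^\ast s_{r,n}^{\der}=s_{r,n}^{\crit}\in \mathrm H^0\bigl(\CS^0_{\crit(f_{r,n})}\bigr).
\]
\end{thm}

Since $\omega_n$ depends linearly on a volume form on $\BA^3$, the statement presupposes a normalisation, which is implicit in \cite{RS}. With the sign conventions of Section~\ref{sec:background} the volume form is $\dd z\wedge\dd y\wedge\dd x$, for every $r$ and $n$. Remark~\ref{rem:normalisation} treats all other choices. We do not revisit the further results of \cite{RS} on compact $3$-folds and on obstruction theories.

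The proof runs as follows. The volume form has the primitive $x\,\dd z\wedge \dd y$, represented by the Hochschild cycle
\[
\eta=x\otimes z\otimes y-x\otimes y\otimes z.
\]
Take an arbitrary Darboux chart of $\bM_n$, with Hamiltonian $H$ and classical truncation $\Spec P/I$. The classical family of sheaves over $P/I$ carries $\eta$ to a class in $\HH_2(P/I)$. An elementary map $\kappa\colon\HH_2(P/I)\to I/I^2$ sends this class to $H$ (Proposition~\ref{prop:key}). Evaluating $\kappa$ on it directly gives $\Tr X[Y,Z]$.

Several ideas here have earlier sources. The reduction from $\mathrm Q_{r,n}$ to $\CM_n$ follows \cite{RS}. Exactness of a Calabi--Yau structure is used to produce superpotentials by Van den Bergh \cite{VdB}, and to compare symplectic forms in \cite{BCS}. Gunningham--Safronov \cite[Section 6]{GS} regard a d-critical structure as an exact $2$-form of degree $-1$ on the classical space; see also \cite{KPS}. Proposition~\ref{prop:key} makes this point of view explicit on Hochschild cycles. The map $\kappa$ is a connecting map of the kind studied by Quillen \cite{Quillen}. No result of these works is used below.

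\smallskip
\noindent\textbf{Conventions.}
\emph{The ground field is $\BC$, and tensor products are over $\BC$. Derived objects are written in bold. The differential of a dg algebra is $\delta$, the de Rham differential is $\dd$, and $\dd\delta+\delta\dd=0$. We put $R=\BC[x,y,z]$.}

\section{Background material}\label{sec:background}

This section spells out the definition of $s_n^{\der}$ and states the general facts we use.

\subsection{Joyce's sheaf}
Let $T$ be a closed subscheme, with ideal $I$, of a smooth scheme $V$. Then $\CS^0_T\subset\OO_V/I^2$ consists of the classes $h+I^2$ with $\dd h\in I\cdot\Omega^1_V$ and $h|_{T_{\red}}=0$. It does not depend on $V$. Sections pull back functorially along any morphism $g\colon T\to T'$, and if $g$ extends to a morphism $\widetilde g\colon V\to V'$ of ambient smooth schemes, then
\begin{equation}\label{eq:pullback}
g^\ast\bigl(h+(I')^2\bigr)=h\circ\widetilde g+I^2.
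\end{equation}
See \cite[Theorem 2.1 and Proposition 2.3]{Joyce}. For an Artin stack $\CX$, a section of $\CS^0_{\CX}$ is a family of sections on the schemes smooth over $\CX$, compatible with pullback along all morphisms over $\CX$. Equality of sections can be tested on a smooth cover \cite[Section 2.8]{Joyce}.

\subsection{Darboux charts and truncation}\label{sec:darboux}
Let $(\bX,\omega)$ be a $-1$-shifted symplectic derived Artin stack, with classical truncation $\CX$. A \emph{Darboux chart} is a smooth morphism $\bphi\colon\dSpec A\to\bX$, where $(A,\delta)$ is a commutative dg algebra of the following form.
\begin{itemize}
\item The algebra $P=A^0$ is smooth, with \'etale coordinates $t_1,\dots,t_m$. As a graded commutative algebra, $A$ is free over $P$ on variables $\xi_1,\dots,\xi_m$ of degree $-1$ and finitely many variables of degree $-2$.
\item One has $\delta\xi_j=\partial H/\partial t_j$ for a function $H\in P$ which vanishes on $\crit(H)_{\red}$.
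\item There is an equivalence of closed $2$-forms $\bphi^\ast\omega\sim(\dd\phi,0,0,\dots)$, where $\phi=\sum_j\xi_j\,\dd t_j$.
\end{itemize}
Note that $\delta\phi=\dd H$. We write $I=\delta(A^{-1})\subset P$ and $T=\Spec P/I=\crit(H)$, and we let $\varphi\colon T\to\CX$ be the truncation of $\bphi$. The d-critical structure $s_\omega$ induced by $\omega$ has the following defining property.

\begin{theorem}[{\cite[Theorem 2.10, Corollary 2.11 and Theorem 3.18]{BBBJ}}]\label{thm:truncation}
The stack $\bX$ is covered by Darboux charts on each of which $\varphi^\ast s_\omega=H+I^2$.
\end{theorem}

These properties persist when an element of $P$ is inverted. We also need the standard uniqueness statement for primitives of a closed $2$-form.

\begin{prop}[{\cite[Proposition 5.7(c)]{BBJ}}]\label{prop:primitives}
Let $A$ be as above. For $i=1,2$, let $\Phi_i\in P$ and $\phi_i\in(\Omega^1_A)^{-1}$ satisfy $\dd\Phi_i+\delta\phi_i=0$ and $\Phi_i|_{T_{\red}}=0$. If $(\dd\phi_1,0,\dots)\sim(\dd\phi_2,0,\dots)$, then there are $\Psi\in A^{-1}$ and $\psi\in(\Omega^1_A)^{-2}$ with
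\[
\Phi_1-\Phi_2=\delta\Psi,\qquad \phi_1-\phi_2=\dd\Psi+\delta\psi.
\]
\end{prop}

\subsection{Hochschild chains}
For a dg algebra $A$, let $C(A)=\bigoplus_{p\geq0}A\otimes A[1]^{\otimes p}$ be the Hochschild complex, with differential $b+\delta$ and Connes operator $B$. We only need the differential in low degree. For $a,a_i\in A^0$ and $\xi\in A^{-1}$ it is given by
\begin{equation}\label{eq:differential}
\begin{gathered}
b(a_0\otimes a_1\otimes a_2)=a_0a_1\otimes a_2-a_0\otimes a_1a_2+a_2a_0\otimes a_1,\\
\delta(\xi\otimes a)=\delta\xi\otimes a,\qquad \delta(a\otimes\xi)=-a\otimes\delta\xi.
\end{gathered}
\end{equation}
Negative cyclic homology $\HC^-_\ast(A)$ is the homology of $(C(A)[\![u]\!],b+\delta+uB)$. Sending a cycle $c$ to the constant series $Bc$ defines a map $B\colon\HH_2(A)\to\HC^-_3(A)$.

If $A$ is a smooth commutative algebra, or is as in Section~\ref{sec:darboux}, the Hochschild--Kostant--Rosenberg (HKR) quasi-isomorphism
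\[
\mu\colon C(A)\to\bigoplus_{p\geq 0}\Omega^p_A[p],\qquad a_0\otimes\dots\otimes a_p\mapsto\frac{1}{p!}\,a_0\,\dd a_1\cdots\dd a_p,
\]
satisfies $\mu b=0$, $\mu\delta=\delta\mu$ and $\mu B=\dd\mu$ \cite[Sections 2.3, 3.4 and 5.4]{Loday}. A class in $\HC_3^-(A)$, represented by $\sum_i\gamma_iu^i$, thus gives a $-1$-shifted closed $2$-form $(\omega^0,\omega^1,\dots)$ up to equivalence, where $\omega^i$ is the component of $\mu(\gamma_i)$ in $\Omega_A^{2+i}$. We call it the \emph{weight two part} of the class.

By Morita invariance \cite{Keller}, a dg functor $F\colon\Perf(R)\to\Perf(A)$ induces maps $F_\ast$ on $\HH$ and $\HC^-$, which commute with $B$ and respect composition of functors. Suppose that $A$ is an ordinary commutative algebra and $F(R)=A^n$, with $R$ acting through $\rho\colon R\to\Mat_n(A)$. Then $F_\ast$ on $\HH_2$ is induced by $\rho$ followed by the generalised trace \cite[Section 1.2]{Loday},
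\begin{equation}\label{eq:trace}
\tr(X\otimes Y\otimes Z)=\sum_{i,j,k}X_{ij}\otimes Y_{jk}\otimes Z_{ki}.
\end{equation}

\subsection{The Brav--Dyckerhoff form}\label{sec:BD}
The HKR map identifies $\HC_3^-(R)$ with $\Omega_R^3$. Let $\theta\in\HC^-_3(R)$ be the Calabi--Yau structure corresponding to $\dd z\wedge\dd y\wedge\dd x$.

A morphism $\bphi\colon\dSpec A\to\bM_n$ is, by definition, a dg functor $F\colon\Perf(R)\to\Perf(A)$ such that $F(R)$ is projective of rank $n$. The form $\omega_n$ is defined by the rule that $\bphi^\ast\omega_n$ is the weight two part of $F_\ast\theta$ \cite[Section 5.2 and Theorem 5.5]{BD}.\footnote{In \cite{BD} the HKR equivalence is phrased in terms of loop spaces. The model makes no difference here. We only use that $B$ corresponds to $\dd$, and that the weight one component $C(A)/A\to\mathbb L_A[1]$ is given by $\mu$. This component is natural in $A$, and its source and target commute with sifted colimits. It is therefore determined on polynomial algebras, where it is the truncation of $C(A)/A$ onto its lowest homology group $\HH_1(A)=\Omega_A^1$.} Finally, $s_n^{\der}=s_{\omega_n}$.

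\section{Proof of Theorem \ref{thm:main}}

We deduce Theorem~\ref{thm:main} from its analogue for the stack $\CM_n$, whose proof occupies Section~\ref{sec:stack}.

\begin{theorem}\label{thm:stack}
For all $n\geq 0$ one has $\iota_n^\ast s_n^{\der}=s_n^{\crit}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The quotient map $p\colon N\to\NCQuot^n_r$ and the projection $\pr\colon N\to\Mat_n(\BC)^3$ are smooth, and $f_{r,n}\circ p=f_n\circ\pr$. The critical locus $W\subset N$ of this function is therefore the preimage both of $\crit(f_{r,n})$ and of $U_n$. Let $J$ be its ideal, and let $\nu\colon U_n\to\CM_n$ be the atlas given by $\iota_n$. By the definitions of $\iota_n$ and $\iota_{r,n}$, the square
\[
\begin{tikzcd}[column sep=large]
W\arrow{r}{p}\arrow[swap]{d}{\pr} & \crit(f_{r,n})\arrow{d}{q_{r,n}\circ\,\iota_{r,n}}\\
U_n\arrow{r}{\nu} & \CM_n
\end{tikzcd}
\]
is $2$-commutative. Theorem~\ref{thm:stack} and \eqref{eq:pullback} give
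\[
p^\ast\iota_{r,n}^\ast s_{r,n}^{\der}=\pr^\ast\nu^\ast s_n^{\der}=f_n\circ\pr+J^2=f_{r,n}\circ p+J^2=p^\ast s_{r,n}^{\crit}.
\]
As $p$ is a smooth cover, the theorem follows.
\end{proof}

\section{The two d-critical structures on \texorpdfstring{$\CM_n$}{Mn}}\label{sec:stack}

From now on we identify $[U_n/\GL_n]$ with $\CM_n$ through $\iota_n$. We give a local formula for each of the two structures, and then compare the formulas.

\subsection{The structure defined by the potential}

\begin{lemma}\label{lem:crit}
Let $I$ be an ideal in a smooth algebra $P$. Let $\varphi\colon\Spec P/I\to\CM_n$ be a smooth morphism, given by an action $\rho\colon R\to\Mat_n(P/I)$ on the free module $(P/I)^n$. If $X,Y,Z\in\Mat_n(P)$ are any lifts of $\rho(x),\rho(y),\rho(z)$, then
\[
\varphi^\ast s_n^{\crit}=\Tr X[Y,Z]+I^2.
\]
\end{lemma}

\begin{proof}
The morphism $\varphi$ factors through the map $\Spec P/I\to U_n$ defined by $\rho$. The lifts extend this map to $\Spec P\to\Mat_n(\BC)^3$, so \eqref{eq:pullback} applies.
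\end{proof}

\subsection{The structure defined by the symplectic form}
Let $I$ be an ideal in a commutative algebra $P$. Fix a $\BC$-linear map $\pi\colon P\to I$ which is the identity on $I$, and set
\[
\ell\colon P\otimes P\to I/I^2,\qquad \ell(a\otimes a')=a\,\pi(a').
\]

\begin{lemma}\label{lem:kappa}
The composite $\ell\circ b\colon P^{\otimes 3}\to I/I^2$ induces a map $\kappa\colon\HH_2(P/I)\to I/I^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:differential},
\begin{equation}\label{eq:kappa}
\ell b(a_0\otimes a_1\otimes a_2)=a_0\bigl(a_1\pi(a_2)-\pi(a_1a_2)+\pi(a_1)a_2\bigr).
\end{equation}
This lies in $I^2$ if $a_0\in I$. If $a_1\in I$, the first term lies in $I^2$ and the other two cancel. The case $a_2\in I$ is symmetric. Hence $\ell b$ factors through $(P/I)^{\otimes3}$. It kills boundaries, because these lift to boundaries in $P^{\otimes 3}$ and $b^2=0$.
\end{proof}

Now let $A$, $P$, $I$, $H$ and $\phi$ be the data of a Darboux chart $\bphi$ of any $(\bX,\omega)$. A Hochschild $2$-cycle of $A$ has the form $c=c_0+c_1+c_2$, where
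\[
c_0\in A^{-2},\qquad c_1\in (A^{-1}\otimes P)\oplus(P\otimes A^{-1}),\qquad c_2\in P^{\otimes3}.
\]
Its image $\overline c$ under $A\to P/I$ is the reduction of $c_2$ modulo $I$. The next result is the main step of the proof. It recovers $H$ modulo $I^2$ from $\overline c$ alone.

\begin{prop}\label{prop:key}
Suppose that $\bphi^\ast\omega$ is the weight two part of $B[c]$ for a class $[c]\in\HH_2(A)$. Then $H\in I$ and
\[
H+I^2=\kappa[\overline c].
\]
\end{prop}

\begin{proof}
Put $\alpha=\mu(c_1)\in(\Omega_A^1)^{-1}$. Since $c$ is a cycle, $\delta\alpha=0$. Since $\mu B=\dd\mu$, the hypothesis says that $(\dd\alpha,0,\dots)\sim(\dd\phi,0,\dots)$. Proposition~\ref{prop:primitives}, applied to the pairs $(0,\alpha)$ and $(-H,\phi)$, gives $\Psi\in A^{-1}$ and $\psi\in(\Omega^1_A)^{-2}$ with
\begin{equation}\label{eq:homotopy}
H=\delta\Psi\in I,\qquad \alpha=\phi+\dd\Psi+\delta\psi.
\end{equation}

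The $P$-module $(\Omega^1_A)^{-1}$ is free on the elements $\dd\xi_j$ and $\xi_i\,\dd t_j$. Let $\epsilon\colon(\Omega^1_A)^{-1}\to I/I^2$ be the $P$-linear map sending $\dd\xi_j$ to $\delta\xi_j$ and $\xi_i\,\dd t_j$ to $0$. By the Leibniz rule,
\[
\epsilon(a\,\dd\xi)=a\,\delta\xi,\qquad\epsilon(\xi\,\dd a)=0\qquad\text{for all }a\in P,\ \xi\in A^{-1}.
\]
The space $(\Omega^1_A)^{-2}$ is spanned by forms $w\,\dd a$, $\xi\,\dd\xi'$ and $a\,\dd w$, with $a\in P$, $\xi,\xi'\in A^{-1}$ and $w\in A^{-2}$. The composite $\epsilon\delta$ sends these to $0$, $\delta\xi\cdot\delta\xi'$ and $-a\,\delta^2w$ respectively, all of which vanish in $I/I^2$. Thus $\epsilon(\delta\psi)=0$. Also $\epsilon(\phi)=0$, so \eqref{eq:homotopy} yields
\[
\epsilon(\alpha)=\epsilon(\dd\Psi)=H+I^2.
\]

On the other hand, by \eqref{eq:differential}, the maps $\epsilon\mu$ and $-\ell\delta$ both send $a\otimes\xi$ to $a\,\delta\xi$, and both send $\xi\otimes a$ to $0$ in $I/I^2$. So they agree on $c_1$. The component of $(b+\delta)c=0$ in $P\otimes P$ reads $bc_2+\delta c_1=0$, and therefore
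\[
\epsilon(\alpha)=-\ell(\delta c_1)=\ell(bc_2)=\kappa[\overline c].\qedhere
\]
\end{proof}

\subsection{Comparison of the two structures}

\begin{proof}[Proof of Theorem~\ref{thm:stack}]
The chain $\eta=x\otimes z\otimes y-x\otimes y\otimes z\in R^{\otimes3}$ is a cycle by \eqref{eq:differential}, and
\[
\mu(B\eta)=\dd(x\,\dd z\wedge\dd y)=\dd z\wedge\dd y\wedge\dd x.
\]
Hence $\theta=B[\eta]$.

Cover $\bM_n$ by Darboux charts as in Theorem~\ref{thm:truncation}. Let $\bphi\colon\dSpec A\to\bM_n$ be one of them, and let $F$ be the corresponding functor. Its truncation $\varphi$ corresponds to $\overline F=F(-)\otimes_A^{\mathbf L}P/I$. After refining the cover we may assume that $\overline F(R)=(P/I)^n$, with $R$ acting through a homomorphism $\rho\colon R\to\Mat_n(P/I)$. Choose lifts $X,Y,Z\in\Mat_n(P)$ of $\rho(x),\rho(y),\rho(z)$. Their commutators have entries in $I$.

Let $[c]=F_\ast[\eta]\in\HH_2(A)$. Then $\bphi^\ast\omega_n$ is the weight two part of $F_\ast\theta=B[c]$, and $[\overline c]=\overline F_\ast[\eta]=[\tr\rho(\eta)]$ by functoriality. Theorem~\ref{thm:truncation} and Proposition~\ref{prop:key} give
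\[
\varphi^\ast s_n^{\der}=H+I^2=\ell b\,\tr(X\otimes Z\otimes Y-X\otimes Y\otimes Z).
\]
Apply $\pi$ to matrices entry by entry. By \eqref{eq:trace} and \eqref{eq:kappa},
\[
\ell b\,\tr(X\otimes Y\otimes Z)=\Tr\bigl(XY\,\pi(Z)-X\,\pi(YZ)+ZX\,\pi(Y)\bigr)+I^2.
\]
Subtracting this from the same formula with $Y$ and $Z$ exchanged, we find
\[
\varphi^\ast s_n^{\der}=\Tr\bigl([Y,X]\,\pi(Z)+X\,\pi([Y,Z])+[X,Z]\,\pi(Y)\bigr)+I^2.
\]
The first and third terms have entries in $I^2$, and $\pi([Y,Z])=[Y,Z]$. By Lemma~\ref{lem:crit},
\[
\varphi^\ast s_n^{\der}=\Tr X[Y,Z]+I^2=\varphi^\ast s_n^{\crit}.
\]
The morphisms $\varphi$ form a smooth cover of $\CM_n$, so the two sections are equal.
\end{proof}

\subsection{Remarks on the argument}

\begin{remark}\label{rem:normalisation}
Every volume form on $\BA^3$ equals $\lambda\,\dd z\wedge\dd y\wedge\dd x$ for some $\lambda\in\BC^\times$. The proof applied to $\lambda\eta$ shows that the resulting d-critical structures are $\lambda s_n^{\crit}$ and $\lambda s^{\crit}_{r,n}$. For $n\geq2$ the section $s_n^{\crit}$ is nonzero, since $f_n$ is a nonzero cubic and $(\dd f_n)^2$ is generated by quartics. So $\lambda=1$ is the only normalisation for which Theorem~\ref{thm:stack} can hold. The order of the coordinates reflects our conventions only. For example, transposition changes the sign of $f_n$, so letting the matrices act on row vectors would lead to $\dd x\wedge\dd y\wedge\dd z$.
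\end{remark}

\begin{remark}
The computation of $\varphi^\ast s_n^{\der}$ used only that $\BA^3$ is affine and that its volume form is exact. Let $\Spec R'$ be any smooth affine $3$-fold with an exact volume form, written as $\sum_i\dd z_i\wedge\dd y_i\wedge\dd x_i$ with $x_i,y_i,z_i\in R'$. Take a Darboux chart of its stack of length $n$ sheaves over which the universal module is free. The same proof shows that the derived d-critical structure on this chart is $\sum_i\Tr X_i[Y_i,Z_i]+I^2$, where $X_i,Y_i,Z_i$ are any lifts of the matrices by which $x_i,y_i,z_i$ act.
\end{remark}

\end{document}
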